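# A Short Proof of Compactness for Orbifold Stable Maps

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Orbifold Stable Maps
3. Two A Priori Estimates
4. The Moduli Space of Orbifold Stable Maps
5. Appendix: Quoted Results and Comparison of Definitions

## 1 Introduction

In 1985, Gromov showed that pseudo-holomorphic curves of bounded area in a closed manifold have nodal limits [G]. In 2001, Chen and Ruan carried this over to orbifolds [CR2]. A curve in an orbifold comes with local liftings and transition data which its underlying map does not determine, and these must converge too. Orbifold Gromov-Witten theory starts from the following result, Theorem A of [CR2]. The purpose of this paper is to give it a short proof.

**Theorem A (Theorem 4.3.1):** *Let $X$ be a closed orbifold, not necessarily reduced, which is symplectic with a tamed almost complex structure $J$, or projective. Then $\overline{\mathcal M}_{g,k}(X,J,A,\mathbf x)$ is compact and metrizable in the topology of [CR2]. Its virtual dimension is $2d$, where*
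$$d=c_1(TX)\cdot A+(\dim_{\mathbf C}X-3)(1-g)+k-\iota(\mathbf x).$$

Here $\mathbf x=(X_{(g_1)},\dots,X_{(g_k)})$ lists the twisted sectors at the marked points, and $\iota(\mathbf x)$ is the sum of their degree shifting numbers [CR1]. The hypothesis on $X$ serves only to bound the energy, and we deduce Theorem A from

**Theorem B (Propositions 4.1.1 and 4.2.1):** *For any closed almost complex orbifold with a Hermitian metric, the space $\overline{\mathcal M}(E)$ of orbifold stable maps of genus $g$ with $k$ marked points and energy at most $E$ is compact and metrizable.*

The proof in [CR2] studies how a curve meets the singular strata, classifies its compatible systems, and compares them on geodesic covers. It then refers to Fukaya and Ono [FO] for the bubbling analysis and the Hausdorff property, and treats projective targets by a second argument. We use none of these steps, and we do not assume Gromov's theorem for manifolds. Three observations replace them.

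* **All the necessary marked points can be written down at once.** Project the curve to $\mathbf P^1$. Cut the plane into vertical strips of equal energy and into horizontal strips of equal energy. Mark the preimages of $\infty$ and of the crossing points. Every cylinder avoiding these points has small energy away from its ends (Lemma 3.1.1). So a single Deligne-Mumford limit contains all the bubbles, and there is no induction.
* **The orbifold data converge for topological reasons.** Local liftings, transitions and isomorphisms are all lifts through proper maps with finite fibers. Such lifts are automatically equicontinuous (Lemma 4.1.3).
* **A stable map is recorded by a closed subset of one fixed space.** Metrizability then follows from that of the space of closed subsets (Section 4.2).

Apart from textbook material, we quote only the basic properties of $\overline{\mathcal M}_{g,l}$ and two local regularity theorems for discs in a manifold. They are stated in Section 5.1.

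Marking points in advance is Gromov's idea. His choice of points, worked out in [Hu], depends on the monotonicity lemma and the Gromov-Schwarz lemma. Ours depends only on a measure on the domain. The proofs in [FO], [IS], [BEHWZ] find the bubbles successively, and Groman [Gr] and Swaminathan [Sw] give quantitative decompositions of the domain. Our grid is an elementary $\varepsilon$-net in the sense of [HW]; we have not found Lemma 3.1.1 in the literature.

For projective targets, Abramovich and Vistoli [AV] proved properness algebraically. Our description of orbifold maps combines the bundles of Hilsum and Skandalis [HS] with the admissible covers of [ACV]. Lemma 3.2.1 is the usual rescaling argument (cf. [Br]), and averaging over the circles of a neck is familiar from harmonic maps (cf. [P]). Lemma 4.3.2 is a weak form of the known fact that projective orbifolds are Kähler (cf. [W]). The index count is that of [CR1], [CR2], and is included for completeness. The Kuranishi structure and the invariants, which occupy Section 3 of [CR2], are not treated here.

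Section 2 contains the definitions, Section 3 the analysis, and Section 4 the proofs of the theorems. Section 5.2 checks that our definitions agree with those of [CR2].

## 2 Orbifold Stable Maps

### 2.1 Maps into an orbifold

Let $(X,J)$ be a closed almost complex orbifold with a Hermitian metric. We may assume that it is connected. We present it by a proper étale groupoid [ALR]: the maps $\mathrm{src},\mathrm{tgt}:X_1\to X_0$ are local diffeomorphisms, and $(\mathrm{src},\mathrm{tgt})$ is proper. Let $\pi:X_0\to|X|$ be the projection to the underlying space.

A *chart* $(V,G)$ is a coordinate ball $V\subset X_0$ on which the groupoid is given by an orthogonal action of a finite group $G$. The action need not be effective. Functions and forms on $X$ are invariant ones on $X_0$. The spaces denoted $S,P,W$ below are locally compact, Hausdorff and second countable.

**Definition 2.1.1:** *An $X$-space over $S$ is a space $P$ with continuous maps $a:P\to X_0$, $q:P\to S$ and a continuous action of $X_1$, such that $q$ identifies $S$ with the orbit space. Here an arrow $\gamma$ with source $a(p)$ moves $p$ to a point $\gamma p$ with $a(\gamma p)=\mathrm{tgt}\,\gamma$. The underlying map $f:S\to|X|$ is defined by $fq=\pi a$.*

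Since the groupoid is étale, $q$ is open. Hence for each chart, $a^{-1}(V)$ is a $G$-space with quotient $f^{-1}(\pi V)$. The quotient map of a finite group action is proper, so *$a$ is proper when $S$ is compact*.

If the action is free, we speak of a *map* $u:S\to X$. Then $a^{-1}(V)\to f^{-1}(\pi V)$ is a principal $G$-covering, and its local sections composed with $a$ are the *local liftings* of $u$. Thus a disc mapped into $\pi V$ lifts to $V$. Likewise, the $|G|$-fold iterate of a loop mapped into $\pi V$ lifts to a closed loop in $V$.

A map from a Riemann surface is $J$-holomorphic if its local liftings are. In a holomorphic coordinate $s+it$ we then put $|du|=|\partial_su|=|\partial_tu|$. The *energy* is the measure $|du|^2\,ds\,dt$.

Let
$$D=\{|x|<1\},\qquad N_t=\{(x,y)\in D^2: xy=t\}.$$
A *standard cover* of degree $m$ is the map $D\to D$ or $N_\tau\to N_{\tau^m}$ which raises the coordinates to the $m$-th power. It is the quotient by $\mathbf Z_m$, whose generator acts by $x\mapsto e^{2\pi i/m}x$, $y\mapsto e^{-2\pi i/m}y$. Marked points and nodes are called *special*.

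**Definition 2.1.2:** *An orbifold stable map is an $X$-space $P$ over a connected marked nodal curve $(\Sigma,\mathbf z)$ with the following properties.*

1. *Near each $p\in P$, the map $q$ is a standard cover of a holomorphic coordinate neighborhood centered at $q(p)$, and the stabilizer of $p$ is the group $\mathbf Z_m$ of this cover. If $q(p)$ is not special, then $m=1$.*
2. *The map $a$ is smooth and $J$-holomorphic on each branch of this cover.*
3. *If $f$ is constant on a component of genus $g_\nu$ with $k_\nu$ special points, counted on the normalization, then $2g_\nu+k_\nu\ge3$.*

*An isomorphism is an equivariant homeomorphism which commutes with $a$ and covers an isomorphism of marked curves.*

The homology class of the stable map is $f_*[\Sigma]$. The generator of $\mathbf Z_m$ over the marked point $z_i$ gives a point $(f(z_i),(g_i))$ of a twisted sector, and these sectors form the type $\mathbf x$.

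**Lemma 2.1.3:** *Let $W\subset\Sigma$ be an open set isomorphic to $D$ or $N_t$, with no special point except possibly the origin. Suppose $f(W)\subset\pi V$. Then each component of $q^{-1}(W)\cap a^{-1}(V)$ is a standard cover of $W$, and its stabilizer in $G$ is the group $\mathbf Z_m$ of the cover.*

**Proof:** Away from the origin we have a principal $G$-covering, and the connected finite coverings of an annulus or a punctured disc are the power maps. By properness and condition 1, each punctured disc upstairs is completed by one point. Over a smooth point, different discs get different points. Over a node, each point joins one disc over each branch, with the required action. $\Box$

### 2.2 Degenerations and convergence

Let $\overline{\mathbf N}=\mathbf N\cup\{\infty\}$. A *degeneration* is a space $T\to\overline{\mathbf N}$ obtained by pulling back a holomorphic family of marked nodal curves along a convergent sequence in its base. It is compact and metrizable. Its fibers are denoted by $\Sigma_n$, and those with $n<\infty$ are called *finite*. For any space over $\overline{\mathbf N}$, a subscript denotes the fiber. We discard finitely many finite fibers whenever convenient.

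Each $p\in\Sigma_\infty$ is the origin of arbitrarily small *standard neighborhoods* $W\subset T$. By this we mean that continuous, fiberwise holomorphic coordinates identify $W_n$ with $D$ for all $n$, or with $N_{t_n}$, where $t_n\to t_\infty=0$. Only the origins of the fibers may be special, and they are not special if $p$ is not. A *standard cover* $\widetilde W\to W$ is defined by the same formulas as before, with a fixed degree $m$ and roots $\tau_n^m=t_n$.

**Definition 2.2.1:** *A sequence $\sigma_n$ of isomorphism classes of orbifold stable maps converges to $\sigma_\infty$ if there is an $X$-space $P$ over a degeneration $T$ such that $P_n$ represents $\sigma_n$ for all large $n$ and for $n=\infty$. A set is open if every sequence converging to one of its points eventually lies in it.*

**Lemma 2.2.2:** *In this situation, each $p\in P_\infty$ has a neighborhood which is a standard cover of a standard neighborhood of $q(p)$.*

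**Proof:** Take a chart $(V,G)$ centered at $a(p)$, and let $H=\mathbf Z_m$ be the stabilizer of $p$. For a small standard neighborhood $W$, the set $q^{-1}(W)\cap a^{-1}(V)$ is the disjoint union of the translates of an $H$-invariant open set $O\ni p$ with $O/H=W$.

By Lemma 2.1.3, $O_\infty$ is a standard cover. So the monodromy around the circle $|x|=\frac12$ of $W_\infty$ generates $H$, as does the monodromy around $|y|=\frac12$ in the nodal case. Near these circles $O\to W$ is a principal $H$-covering, so the monodromies are the same in $W_n$ for large $n$. Hence $O_n$ is connected, and it is a standard cover of degree $m$ by Lemma 2.1.3.

The coordinates on $O_n$ are $m$-th roots of those on $W_n$. Choose them continuously in $n$ over the circles. They are then continuous on $O$: this is automatic where they vanish, and follows from uniqueness of lifting elsewhere. They identify $O$ with $\widetilde W$. $\Box$

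Conversely, $X$-spaces can be assembled from standard covers.

**Construction 2.2.3:** Let $S$ be a nodal curve or a degeneration. Cover it by finitely many standard neighborhoods $W^i$ whose overlaps contain no special points. A *compatible system* consists of the following data.

* Standard covers $\widetilde W^i\to W^i$, charts $(V_i,G_i)$, and continuous maps $a^i:\widetilde W^i\to V_i$ which are equivariant for monomorphisms $\mathbf Z_{m_i}\to G_i$.
* For $i\neq j$, arrows $\gamma^{ji}(p,p'):a^i(p)\to a^j(p')$ depending continuously and equivariantly on $(p,p')\in\widetilde W^i\times_S\widetilde W^j$, and satisfying the cocycle identities.

Put
$$P^i=\{(\gamma,p)\in X_1\times\widetilde W^i:\mathrm{src}\,\gamma=a^i(p)\}/\mathbf Z_{m_i},\qquad \zeta(\gamma,p)=(\gamma\zeta^{-1},\zeta p).$$
This action is free, so $P^i$ is an $X$-space over $W^i$ which is locally homeomorphic to $\widetilde W^i$. The maps $[\gamma,p]\mapsto[\gamma\,\gamma^{ji}(p,p')^{-1},p']$ glue the $P^i$ to an $X$-space over $S$.

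Every orbifold stable map arises in this way. Take for $\widetilde W^i$ a component as in Lemma 2.1.3, and for $\gamma^{ji}(p,p')$ the unique arrow carrying $p$ to $p'$. This arrow depends continuously on $(p,p')$ because $q$ is locally injective over the overlaps. Then $[\gamma,p]\mapsto\gamma p$ identifies the glued space with the given one.

## 3 Two A Priori Estimates

### 3.1 The choice of marked points

Cylinders carry the coordinate $s+it$, with $t\in S^1=\mathbf R/2\pi\mathbf Z$. For a holomorphic map from a cylinder, let $\ell(s)$ be the length of the image loop of $\{s\}\times S^1$. The Cauchy-Schwarz inequality gives
$$\int\ell(s)^2\,ds\le2\pi\cdot\text{energy}.\tag{3.1.1}$$

**Lemma 3.1.1:** *Let $\Sigma$ be a closed connected Riemann surface of genus at most $g$, let $\mu$ be a finite absolutely continuous measure on it, and let $\varepsilon>0$. Put $L=3200\pi^2(g+1)$. There is a set $Z$ of at most $17(g+1)(\mu(\Sigma)/\varepsilon)^2$ points such that every holomorphically embedded cylinder $(-L,b+L)\times S^1\subset\Sigma\setminus Z$ satisfies*
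$$\mu([0,b]\times S^1)\le\varepsilon.$$

**Proof:** If $\mu(\Sigma)\le\varepsilon$, take $Z=\emptyset$. Otherwise let $m=\lfloor4\mu(\Sigma)/\varepsilon\rfloor$.

By Riemann-Roch, there is a nonconstant meromorphic function $\varphi$ of degree at most $g+1$. The measure $\varphi_*\mu$ vanishes on lines and at $\infty$. So we can cut $\mathbf C$ by $m$ vertical lines into $m+1$ closed strips of equal mass, the outer two being half-planes. Each has mass less than $\varepsilon/4$. Do the same with horizontal lines. Let $Z$ be the preimage of $\infty$ and of the $m^2$ crossing points. Then $\#Z\le(g+1)(m^2+1)$, which is within the stated bound.

Suppose that some cylinder violates the conclusion. Then the compact set $K=\varphi([0,b]\times S^1)\subset\mathbf C$ has mass greater than $\varepsilon$. Among the strips which meet $K$, consider the leftmost and rightmost vertical ones and the lowest and highest horizontal ones. These four cannot cover $K$. So $K$ has a point inside the rectangle bounded by their inner edges.

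Let $\alpha,\beta$ be opposite corners of this rectangle. They are crossing points, so
$$\psi=\frac{\varphi-\alpha}{\beta-\alpha}$$
omits $0,1,\infty$ on the cylinder. Since $K$ meets all four strips, $\operatorname{diam}K\ge|\beta-\alpha|/\sqrt2$. Thus $K'=\psi([0,b]\times S^1)$ contains a point of the unit disc, and another point at distance more than $\frac13$ from it. The spherical metric $2|dw|/(1+|w|^2)$ has density at least $\frac{18}{25}$ on $|w|\le\frac43$. So $K'$ has spherical diameter at least $\frac6{25}$.

On the other hand, $\psi$ has spherical energy at most $4\pi(g+1)$. By (3.1.1), there are $s_-\in(-L,0)$ and $s_+\in(b,b+L)$ with $\ell(s_\pm)\le\frac1{20}$. The two image loops lie in closed spherical discs $B_\pm$ of radius $\frac1{20}$. The complement $U$ of $B_-\cup B_+$ is connected and contains one of $0,1,\infty$.

The set $U\cap\psi([s_-,s_+]\times S^1)$ is closed in $U$. It is open by the open mapping theorem, and it misses a point of $U$. So it is empty. The connected set $K'$ therefore lies in $B_-\cup B_+$ and has diameter at most $\frac15<\frac6{25}$, a contradiction. $\Box$

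### 3.2 Cylinders of small energy

Fix finitely many charts $(V_i,G_i)$ with smaller concentric balls $V_i'$ whose images cover $|X|$. We take them so small that $V_i$ carries an invariant 1-form $\lambda_i$ with
$$d\lambda_i(v,Jv)\ge|v|^2.\tag{3.2.1}$$
The linear primitive of twice the Hermitian 2-form at the center will do. Choose $\delta_0>0$ so that every subset of $|X|$ of diameter at most $\delta_0$ lies in some $\pi V_i'$.

For each smooth 1-form $\alpha$ on $X$, every smooth loop $c:S^1\to X$ of length $\ell\le\delta_0$ satisfies
$$\Big|\int_c\alpha\Big|\le C_\alpha\,\ell^2.\tag{3.2.2}$$
Indeed, the $|G_i|$-fold iterate of $c$ lifts to a closed loop in some $V_i'$. Subtracting from $\alpha$ its value at one point of this loop does not change the integral, and leaves a form of size $O(\ell)$ along the loop.

**Lemma 3.2.1:** *For each $\eta>0$ there is $\varepsilon>0$ such that every $J$-holomorphic map from the closed unit disc to $X$ with energy at most $\varepsilon$ satisfies $|du(0)|\le\eta$.*

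**Proof:** Suppose that the energies of $u_n$ tend to $0$ while $|du_n(0)|>\eta$. Let $z_n$ maximize $(1-|z|)|du_n(z)|$, and put $v_n(w)=u_n(z_n+w/|du_n(z_n)|)$. Then $v_n$ is defined on $|w|\le\eta/2$, with $|dv_n|\le2$ and $|dv_n(0)|=1$.

On a fixed smaller disc, a subsequence lifts to a compact subset of one chart. By Arzelà-Ascoli and Fact 5.1.1, a further subsequence converges in $C^\infty_{loc}$. The limit has energy $0$ and nonzero derivative at the origin, which is impossible. $\Box$

**Lemma 3.2.2:** *There are $\varepsilon_0>0$ and a function $\theta$, with $\theta(R)\to0$ as $R\to\infty$, such that every $J$-holomorphic map $u:(-R,b+R)\times S^1\to X$ of energy at most $\varepsilon_0$ satisfies*
$$\operatorname{diam}f([0,b]\times S^1)\le\theta(R).$$

**Proof:** We first prove the following.

$(*)$ For each $\delta>0$ there is $\varepsilon(\delta)>0$, independent of $b$, such that energy at most $\varepsilon(\delta)$ on $(-2,b+2)\times S^1$ implies $\operatorname{diam}f([0,b]\times S^1)\le\delta$.

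By compactness, there are finitely many smooth functions on $X$ such that any two points at distance at least $\delta$ are separated by more than $1$ by one of them. Let $F$ be one of these functions, and let $\bar F(s)$ be the mean of $F\circ f$ over $\{s\}\times S^1$.

Given $0<\eta\le\delta_0$, Lemma 3.2.1 ensures $\ell(s)\le\eta$ on $[0,b]$ once the energy $\varepsilon$ is small enough. Since $\partial_su=-J\partial_tu$, inequality (3.2.2) gives
$$|\bar F'(s)|=\frac1{2\pi}\Big|\int_{u(s,\cdot)}dF\circ J\Big|\le C\ell(s)^2.$$
By (3.1.1), $\bar F$ varies by at most $2\pi C\varepsilon$ on $[0,b]$. Also $|F\circ f-\bar F|\le C'\eta$ there. For small $\eta$ and $\varepsilon$, each $F\circ f$ therefore varies by less than $1$. This proves $(*)$.

Now put $\varepsilon_0=\varepsilon(\delta_0)$ and let $R>4$. By $(*)$, the image of $[2-R,b+R-2]\times S^1$ lies in some $\pi V_i'$. By (3.1.1), there are $s_-\in[2-R,-2]$ and $s_+\in[b+2,b+R-2]$ with $\ell(s_\pm)^2\le2\pi\varepsilon_0/(R-4)$. By (3.2.1) and Stokes' theorem, the energy between these two circles is at most $C''(R-4)^{-1/2}$. A second application of $(*)$ finishes the proof. $\Box$

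**Corollary 3.2.3:** *The image of a nonconstant component of an orbifold stable map has diameter greater than $\delta_0$. If the component is a sphere with at most two special points, its energy is greater than $\varepsilon_0$.*

**Proof:** If the image lies in $\pi V_i'$, then (3.2.1) and Stokes' theorem show that the energy vanishes. A sphere with two points removed is $\mathbf R\times S^1$, so the second claim follows from Lemma 3.2.2 as $R\to\infty$. $\Box$

## 4 The Moduli Space of Orbifold Stable Maps

### 4.1 Existence of limits

The goal of this subsection is

**Proposition 4.1.1:** *Every sequence $\sigma_n=(\Sigma_n,\mathbf z_n,P_n)$ in $\overline{\mathcal M}(E)$ has a convergent subsequence.*

We treat the underlying maps $f_n$ first and their liftings afterwards.

Call a space $W$ over $\overline{\mathbf N}$ *locally standard* if each point of $W_\infty$ has a neighborhood homeomorphic over $\overline{\mathbf N}$ to a standard neighborhood. The finite fibers are then dense. Moreover, each point of $W_\infty$ has arbitrarily small neighborhoods with connected fibers.

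We use the Arzelà-Ascoli theorem in the following form. Let $h_n$ ($n<\infty$) be continuous maps from $W_n$ to a metric space. Suppose that for each $\delta>0$, each point of $W_\infty$ has a neighborhood $O$ such that the sets $h_n(O_n)$ have diameter at most $\delta$ and lie in one compact set. Then a subsequence extends continuously over $W_\infty$. To see this, cover $W_\infty$ by countably many such $O$ for each $\delta=1/j$, pick a point in each $O_n$, and make the values at these points converge by the diagonal process.

**Lemma 4.1.2:** *After passing to a subsequence, the $(\Sigma_n,\mathbf z_n)$ are the finite fibers of a degeneration $T$, and the $f_n$ extend to a continuous map $f:T\to|X|$ which satisfies condition 3 of Definition 2.1.2 on $\Sigma_\infty$.*

**Proof:** On each component of the normalization of $\Sigma_n$, apply Lemma 3.1.1 to the energy measure, with $\varepsilon=\varepsilon_0$. Mark those of the resulting points which are not already special. There are at most $17(g+1)(E/\varepsilon_0)^2$ of them.

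The unstable components of $(\Sigma_n,\mathbf z_n)$ are nonconstant. Each is a sphere with at most two special points, unless $\Sigma_n$ is a smooth torus. By Corollary 3.2.3, there are at most $1+E/\varepsilon_0$ of them. Mark three more points on each. Finally, add arbitrary points so that the set $\mathbf w_n$ of new points has a size independent of $n$. By (D1), a subsequence of the stable curves $(\Sigma_n,\mathbf z_n,\mathbf w_n)$ forms a degeneration $T'$.

Let $W\subset T'$ be a standard neighborhood. Let $W[R]$ be the part where the coordinates have modulus less than $e^{-R}$. With the origin removed, $W_n$ consists of one or two cylinders without special points. So Lemmas 3.1.1 and 3.2.2 give
$$\operatorname{diam}f_n(W[L+R]_n)\le2\theta(R)\qquad\text{for all }n<\infty.$$
By Arzelà-Ascoli, a subsequence extends to a continuous map $f':T'\to|X|$.

It remains to remove superfluous components. Choose three non-special points on each component of $\Sigma'_\infty$ on which $f'$ is nonconstant. Call this set $\mathbf v$, and choose $\mathbf v_n\subset\Sigma_n$ converging to it. We claim that $(\Sigma_n,\mathbf z_n,\mathbf v_n)$ is stable for large $n$.

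If not, a sequence of its unstable components $K_n$ converges in the Hausdorff distance to a connected set $K\subset\Sigma'_\infty$. By Corollary 3.2.3, the connected set $f'(K)$ has diameter at least $\delta_0$, so it is infinite. Hence $K$ contains a smooth point of a nonconstant component. Join it to the three points of $\mathbf v$ on that component by paths avoiding the nodes. Since $T'$ is locally trivial along these paths, $K_n$ contains three points of $\mathbf v_n$ for large $n$. This contradicts the instability of $K_n$.

Now mark $\mathbf v$ and forget $\mathbf w$. By (D4) we get a contraction $c:T'\to T$ which is the identity on the finite fibers and contracts only components on which $f'$ is constant. As $c$ is a quotient map, $f'=fc$ with $f$ continuous. The curve $(\Sigma_\infty,\mathbf z,\mathbf v)$ is stable, and its constant components carry no point of $\mathbf v$. This is condition 3. $\Box$

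**Lemma 4.1.3:** *Let $\rho:Y'\to Y$ be a proper map with finite fibers between locally compact metric spaces. Let $W$ be locally standard and $h:W\to Y$ continuous. Let $h'_n:W_n\to Y'$ ($n<\infty$) be continuous lifts of $h$. Then a subsequence extends to a continuous lift of $h$ over $W_\infty$.*

**Proof:** Let $p\in W_\infty$. Surround the points of $\rho^{-1}(h(p))$ by disjoint, relatively compact open sets of diameter at most $\delta$. Since $\rho$ is closed, their union contains the preimage of a neighborhood of $h(p)$. So if $O$ is a small neighborhood of $p$ with connected fibers, each $h_n'(O_n)$ lies in one of these sets. Apply Arzelà-Ascoli. The extension is a lift by density. $\Box$

**Proof of Proposition 4.1.1:** Take $T$ and $f$ from Lemma 4.1.2. Cover $\Sigma_\infty$ by finitely many standard neighborhoods $W^i$, each with $f(W^i)\subset\pi V_i$ for some chart $(V_i,G_i)$. Arrange that each special point of $\Sigma_\infty$ is the origin of one $W^i$ and lies outside the closures of the others. For large $n$, the $W^i_n$ cover $\Sigma_n$ and their overlaps contain no special points.

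As in Construction 2.2.3, each $P_n$ gives a compatible system $(\widetilde W^i_n,a^i_n,\gamma^{ji}_n)$. Pass to a subsequence along which the degrees $m_i$ and the monomorphisms $\mathbf Z_{m_i}\to G_i$ are constant. The $\widetilde W^i_n$ are then the finite fibers of a standard cover $\widetilde W^i\to W^i$.

Apply Lemma 4.1.3 twice. With $\rho:V_i\to\pi V_i$, it extends the $a^i_n$ over $\widetilde W^i$. With $\rho=(\mathrm{src},\mathrm{tgt}):X_1\to X_0\times X_0$, it extends the $\gamma^{ji}_n$ over $\widetilde W^i\times_T\widetilde W^j$, which is a covering space of $W^i\cap W^j$. Equivariance and the cocycle identities persist by density. So Construction 2.2.3 gives an $X$-space $P$ over $T$ with finite fibers $P_n$.

The fiber $P_\infty$ satisfies conditions 1 and 3 of Definition 2.1.2 by construction. By Fact 5.1.1, the $a^i_n$ converge in $C^\infty_{loc}$ away from the nodes to $J$-holomorphic maps. By Fatou's lemma, the limit has energy at most $E$. It is continuous at the nodes, so Fact 5.1.2 gives condition 2. $\Box$

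### 4.2 Uniqueness of limits and metrizability

**Proposition 4.2.1:** *The space $\overline{\mathcal M}(E)$ is compact and metrizable. Its convergent sequences are exactly those of Definition 2.2.1.*

The first ingredient is

**Lemma 4.2.2:** *A sequence has at most one limit in the sense of Definition 2.2.1.*

**Proof:** Let $(T,P)$ and $(T',P')$ have the same finite fibers, with underlying maps $f$ and $f'$. A nonconstant component has infinite image. So we can choose three points on each nonconstant component of $\Sigma_\infty$ and of $\Sigma'_\infty$ whose images in $|X|$ are all distinct, and distinct from the images of the special points of both curves.

Approximate these points by $\mathbf v_n\subset\Sigma_n$, and pass to a subsequence along which $\mathbf v_n$ converges in both $T$ and $T'$. The two limits of each point have the same image in $|X|$. Hence in both $\Sigma_\infty$ and $\Sigma'_\infty$ the limits are distinct non-special points, and marking them makes both curves stable. By (D3), we may identify $T$ with $T'$ along a subsequence.

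By Lemma 2.2.2, $P$ and $P'$ are locally standard. The map $(q',a'):P'\to T\times X_0$ is proper with finite fibers, and the identity maps $P_n\to P'_n$ are lifts of $(q,a)$. By Lemma 4.1.3, a subsequence extends to a map $P\to P'$. In the same way we get a map $P'\to P$.

By density, these maps are inverse to each other. They are equivariant: as $\mathrm{src}$ is a local diffeomorphism, every pair $(\gamma,p)$ with $\mathrm{src}\,\gamma=a(p)$ is a limit of such pairs in the finite fibers. So $P_\infty\cong P'_\infty$. $\Box$

Next we record stable maps by closed sets. Let $\mathcal C\to B$ be the disjoint union of the universal families (D2) of type $(g,k+l)$, over all $l\ge0$ with $2g+k+l\ge3$. Let $Q=[0,1]^{\mathbf N}$ and $\Omega=X_1\times\mathcal C\times Q\times Q$.

Any $\sigma\in\overline{\mathcal M}(E)$ has a representative $P$ over some fiber $\mathcal C_b$, with the last $l$ marked points forgotten. Choose a continuous injection $e:P\to Q$. We call
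$$\Gamma=\{(\gamma,\,q(p),\,e(p),\,e(\gamma p)):\mathrm{src}\,\gamma=a(p)\}\subset\Omega$$
a *graph* of $\sigma$.

Since $a$ is proper, $\Gamma$ is closed, and $(a,q,e)$ embeds $P$ as a closed subset of $X_0\times\mathcal C\times Q$. The graph determines $\sigma$: its points with $\gamma$ an identity arrow give this subset, and its other points give the action.

Let $\mathcal Y$ be the set of all graphs, with the projection $\mathrm{pr}:\mathcal Y\to\overline{\mathcal M}(E)$. Give $\mathcal Y$ the Hausdorff distance between the sets $\Gamma\cup\{\infty\}$ in the one-point compactification of $\Omega$. It is a separable metric space. Convergence $\Gamma_n\to\Gamma$ means two things: every point of $\Gamma$ is a limit of points of $\Gamma_n$, and every subsequential limit in $\Omega$ of points of $\Gamma_n$ lies in $\Gamma$.

**Lemma 4.2.3:** *Let $\Gamma$ be a graph of $\sigma$. Then $\sigma_n\to\sigma$ in the sense of Definition 2.2.1 if and only if the $\sigma_n$ have graphs $\Gamma_n\to\Gamma$.*

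**Proof:** Suppose $\Gamma_n\to\Gamma$. Then $b_n\to b$ in $B$, which defines a degeneration $T$. The union $P$ of the sets $\{n\}\times P_n$, $n\le\infty$, is closed in $\overline{\mathbf N}\times X_0\times\mathcal C\times Q$.

The action on $P$ is continuous. Indeed, if $(\gamma_n,p_n)\to(\gamma,p)$, then every limit point of $e(\gamma_np_n)$ in the compact space $Q$ gives a point of $\Gamma$, and so equals $e(\gamma p)$.

Let $K\subset X_0$ be a compact set meeting every orbit. Then $a^{-1}(K)$ is compact and maps onto $P/X_1$. So the continuous bijection $P/X_1\to T$ is a homeomorphism, and $P$ is an $X$-space over $T$.

Conversely, let $(T,P)$ exhibit the convergence $\sigma_n\to\sigma$. Identify $P_\infty$ with the representative defining $\Gamma$, and approximate the $l$ extra marked points by points of $\Sigma_n$. By (D2), the identification $\Sigma_\infty=\mathcal C_b$ extends to $T\to\mathcal C$.

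Extend $e:P_\infty\to Q$ continuously over $P$ by Tietze's theorem. On each finite fiber $P_n$, replace the coordinates of $e$ after the $n$-th by an embedding of $P_n$ in $Q$. The new map is still continuous, and it is injective on every fiber. So it defines graphs $\Gamma_n$.

Every pair $(\gamma,p)$ over $\infty$ is a limit of pairs over $n$. Since $a$ is proper, every sequence of pairs $(\gamma_n,p_n)$ in which $\gamma_n$ converges has a convergent subsequence. These two facts give $\Gamma_n\to\Gamma$. $\Box$

**Proof of Proposition 4.2.1:** By Lemma 4.2.3, the surjection $\mathrm{pr}$ is continuous and open. Hence $\overline{\mathcal M}(E)$ is second countable.

Suppose that $\sigma_n\to\mathrm{pr}(\Gamma)$ in the topology. Then $\sigma_n$ eventually lies in the image of any given ball about $\Gamma$. So the $\sigma_n$ have graphs converging to $\Gamma$, and they converge in the sense of Definition 2.2.1. The converse is immediate.

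A second countable space is Hausdorff if its sequences have unique limits, and compact if they have convergent subsequences. So $\overline{\mathcal M}(E)$ is compact Hausdorff by Lemma 4.2.2 and Proposition 4.1.1. It is metrizable by Urysohn's theorem. $\Box$

### 4.3 Symplectic and projective orbifolds

For an orbifold stable map $\sigma$, let $D_\sigma$ be the linearized Cauchy-Riemann operator. It acts on $L^p_1$ sections ($p>2$) of the pull-back of $TX$ to the orbifold components, with matching values at the nodes. As in [CR2], the *virtual dimension* is $\operatorname{index}D_\sigma+6g-6+2k$. The last three terms count the deformations of the domain minus its automorphisms.

**Theorem 4.3.1:** *If $X$ is symplectic with $J$ tamed, or projective, then $\overline{\mathcal M}_{g,k}(X,J,A,\mathbf x)$ is compact and metrizable, of virtual dimension $2d$.*

The projective case reduces to the symplectic one by

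**Lemma 4.3.2:** *A projective orbifold carries a symplectic form taming $J$.*

**Proof:** Let $|X|\subset\mathbf P^N$, and let $\kappa$ be the pull-back of the Fubini-Study form under the holomorphic map $X_0\to\mathbf P^N$. Take the charts and forms $\lambda_i$ of (3.2.1). Choose smooth functions $\rho_i\ge0$ on $\mathbf P^N$ whose restrictions to $|X|$ have compact support in $\pi V_i$ and have no common zero.

Since $\rho_i$ comes from $\mathbf P^N$, both $|d\rho_i(v)|$ and $|d\rho_i(Jv)|$ are bounded by a constant times $\kappa(v,Jv)^{1/2}$. Hence
$$d(\rho_i^2\lambda_i)(v,Jv)\ \ge\ \rho_i^2|v|^2-C\rho_i|v|\,\kappa(v,Jv)^{1/2}\ \ge\ \tfrac12\rho_i^2|v|^2-\tfrac12C^2\kappa(v,Jv).$$
For large $M$, the closed form $M\kappa+\sum_id(\rho_i^2\lambda_i)$ therefore tames $J$. $\Box$

**Proof of Theorem 4.3.1:** Let $\omega$ tame $J$, and use the metric $\frac12(\omega(v,Jw)+\omega(w,Jv))$. The energy of a stable map is then the integral of $\omega$. This equals $E=\langle[\omega],A\rangle$, because orbifold forms are a fine resolution of the constant sheaf and pull-back is a map of resolutions. By Proposition 4.2.1, it suffices to show that our moduli space is closed in $\overline{\mathcal M}(E)$.

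Let $(T,P)$ be a convergent sequence. By Lemma 2.2.2, the stabilizer over the $i$-th marked point is generated by a fixed element of a fixed chart group for large $n$. So the evaluations converge, and the limit has type $\mathbf x$.

Collapsing the vanishing circles gives maps $c_n:\Sigma_n\to\Sigma_\infty$ which preserve the fundamental class and move points by distances tending uniformly to $0$ in $T$. Thus $f_n$ and $f_\infty c_n$ are uniformly close for large $n$. They are homotopic because $|X|$ is a compact ANR, being finite dimensional and locally contractible. So the limit has class $A$.

It remains to compute the index. Let $r=\dim_{\mathbf C}X$, and let $F_\nu$ be the pull-back of $TX$ to the component $\Sigma_\nu$. Replacing $D_\sigma$ by its complex linear part changes it by a compact operator, and makes $F_\nu$ holomorphic.

At a special point, choose a holomorphic frame $e_j$ in which the generator $h$ of $\mathbf Z_m$ acts with eigenvalues $e^{2\pi im_j/m}$, where $0\le m_j<m$. By definition, $\iota(h)=\sum_jm_j/m$. The invariant holomorphic sections have the basis $x^{m_j}e_j$ over the functions of $x^m$. So they form an ordinary bundle on $\Sigma_\nu$, of degree
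$$c_1(TX)\cdot f_*[\Sigma_\nu]-\sum\iota(h),$$
the sum running over the special points of $\Sigma_\nu$. The Dolbeault complex of $F_\nu$ is a fine resolution of this bundle. By Riemann-Roch, its complex index is this degree plus $r(1-g_\nu)$.

The two branches at a node have generators $h$ and $h^{-1}$, and matching the values imposes $\dim\ker(h-1)$ conditions. Since
$$\iota(h)+\iota(h^{-1})+\dim\ker(h-1)=r,$$
each node lowers the total by $r$. Finally, $\sum_\nu(1-g_\nu)-\#\{\text{nodes}\}=1-g$. Therefore
$$\tfrac12\operatorname{index}D_\sigma=c_1(TX)\cdot A+r(1-g)-\iota(\mathbf x).$$
Adding $3g-3+k$ gives $d$. $\Box$

## 5 Appendix: Quoted Results and Comparison of Definitions

### 5.1 Quoted results

The first two facts concern discs in a smooth almost complex manifold. See [Hu, Chapter III] or [Si].

**Fact 5.1.1:** *A locally uniform limit of $J$-holomorphic maps from $D$ is $J$-holomorphic, and the convergence holds in $C^\infty_{loc}$.*

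**Fact 5.1.2:** *A continuous map from $D$ which is $J$-holomorphic with finite energy on $D\setminus\{0\}$ is smooth and $J$-holomorphic on $D$.*

The remaining facts concern curves only. They express that $\overline{\mathcal M}_{g,l}$, for $2g+l\ge3$, is a compact complex orbifold with forgetful maps. See [DM], [Kn], and for analytic treatments [ACG], [RS].

* **(D1)** Every sequence of stable curves of type $(g,l)$ has a subsequence which forms the finite fibers of a degeneration with $\Sigma_\infty$ stable.
* **(D2)** There is a holomorphic family $\mathcal C\to B$ of stable curves over a second countable manifold, containing every stable curve of type $(g,l)$, with the following property. For any degeneration $T$, an isomorphism $\Sigma_\infty\to\mathcal C_b$ extends, for large $n$, to a continuous map $T\to\mathcal C$ taking fibers isomorphically to fibers.
* **(D3)** Let $T$ and $T'$ be degenerations of stable curves with the same finite fibers. Along a subsequence, the identity extends to a homeomorphism $T\to T'$ which is an isomorphism $\Sigma_\infty\to\Sigma'_\infty$.
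* **(D4)** Let $T'$ be a degeneration of stable curves whose finite fibers stay stable when certain marked points are forgotten. Then there is a degeneration $T$, stable with the remaining points, and a continuous surjection $T'\to T$ which is the identity on the finite fibers. On $\Sigma'_\infty$ it contracts some components to points and is an isomorphism elsewhere. A component carrying three of the remaining marked points is not contracted.

We have also used two elementary remarks. If $\Sigma_\infty$ is stable, so is $\Sigma_n$ for large $n$. Marking further sequences of points with distinct non-special limits turns a degeneration into a degeneration, by base change to the total space of the family.

### 5.2 Comparison with the definitions of Chen and Ruan

*Objects.* In [CR2, Definition 2.3.3], a stable map is a nodal orbicurve with $J$-holomorphic local liftings and an isomorphism class of compatible systems. It is required to be injective on local groups and to satisfy our condition 3.

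A compatible system in their sense is a homomorphism from the groupoid of an atlas of the orbicurve to that of $X$. It is taken up to refinement and natural isomorphism ([LU], [ALR]). For an atlas of standard covers, this is exactly the data of Construction 2.2.3, which passes from such data to Definition 2.1.2 and back.

Refinements, natural isomorphisms and isomorphisms of orbicurves do not change the glued space up to isomorphism. As in [AV], an isomorphism of orbicurves may rotate the two branches of a nodal chart independently. Conversely, two systems read off from one $X$-space are isomorphic, through the arrows which carry the chosen components of one into those of the other. So the two sets of isomorphism classes agree.

*Convergence.* Definition 2.3.7 of [CR2] makes three requirements.

1. After adding marked points, the domains converge in the Deligne-Mumford space.
2. The compatible systems converge in $C^\infty$ away from the nodes, and the images of shrinking necks have diameters tending to $0$.
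3. Near a node, the maps are given by equivariant maps from $\{xy=\tau_n\}$ to a fixed chart, for a fixed homomorphism from $\mathbf Z_m$.

By (D2), the first says that the domains form a degeneration $T$. The center of a chart is the only point over its image, so the diameter condition makes the maps in requirement 3 continuous at the node of $\Sigma_\infty$. Requirements 2 and 3 thus give a compatible system on $T$, and Construction 2.2.3 gives the $X$-space of Definition 2.2.1.

Conversely, given that $X$-space, Lemma 2.2.2 supplies a compatible system on $T$, and in particular requirement 3. Requirement 2 follows from Fact 5.1.1 and the continuity of $f$.

**Remark 5.2.1:** The maps in requirement 3 are understood to belong to the same compatible systems as those in requirement 2. Any proof of Theorem A needs this reading. Consider the two unramified double covers of a one-pointed rational curve with one node, viewed as constant maps to a point with local group $\mathbf Z_2$. They are isomorphic near the node and also away from it. If the two requirements were independent, each would be a limit of the other.
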